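# Constant mean curvature tubes in $\mathbb E(\kappa,\tau)$: sharp existence, uniqueness and embeddedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Käse and Torralbo on screw motion CMC tubes, and extend it to all non-vertical geodesics of $\mathbb E(\kappa,\tau)$. A tube exists if and only if its mean curvature exceeds a threshold, which we determine, and it is then unique. For $\kappa\le0$ we show that all tubes are embedded and form a foliation, and we count all embedded screw motion surfaces of given supercritical mean curvature. We also count the embedded minimal tori with a continuous symmetry in every Berger sphere.

## 1. Introduction

### Setting

Let $E=\mathbb E(\kappa,\tau)$ with $\tau\ge0$ and $\kappa\ne4\tau^2$, and let $\Pi:E\to M=\mathbb M^2(\kappa)$ be the fibration. Define $\operatorname{sn}$ by $\operatorname{sn}''=-\kappa\operatorname{sn}$, $\operatorname{sn}(0)=0$, $\operatorname{sn}'(0)=1$. Put $\operatorname{cs}=\operatorname{sn}'$ and $\operatorname{tn}=\operatorname{sn}/\operatorname{cs}$. Let $\ell=\pi/\sqrt\kappa$ if $\kappa>0$, and $\ell=\infty$ otherwise.

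A non-vertical Killing field $\xi$ projects to a Killing field of $M$. After scaling $\xi$ (and the metric, in the last two cases below), there are coordinates with
$$ds^2=dr^2+S(r)^2d\theta^2+(dz-2\tau u(r)\,d\theta)^2,\qquad u'=S,\qquad \xi=\partial_\theta+a\,\partial_z .$$

| case | $S$ | $u$ | range |
|---|---|---|---|
| screw motion of pitch $a$ | $\operatorname{sn}r$ | $2\operatorname{sn}^2(r/2)$ | $0<r<\ell$, $\theta$ mod $2\pi$ |
| flat ($\kappa=0$) | $1$ | $r$ | $r,\theta\in\mathbb R$ |
| parabolic ($\kappa=-1$) | $e^r$ | $e^r$ | $r,\theta\in\mathbb R$ |
| hyperbolic ($\kappa=-1$) | $\cosh r$ | $\sinh r$ | $r,\theta\in\mathbb R$ |

In the screw case the *poles* are the points $r=0$ and, if $\kappa>0$, $r=\ell$. The fibres over them are the *axes*. The other three cases are *pole-free*. In Berger spheres ($\kappa,\tau>0$), $z$ is taken modulo $8\pi\tau/\kappa$. For $\kappa>0$, the isometry $(r,\theta,z)\mapsto(\ell-r,\theta,4\tau\theta/\kappa-z)$ exchanges the poles and replaces $a$ by $\tilde a=4\tau/\kappa-a$.

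We regard
$$w=|\xi|=\sqrt{S^2+(2\tau u-a)^2}$$
as a function of $u$. At the poles, $w(0)=|a|$ and $w(2/\kappa)=|\tilde a|$.

An *$H$-surface* has constant mean curvature $H\ge0$, and $H$ is *supercritical* if $4H^2+\kappa>0$. A $\xi$-invariant surface is generated by a profile curve $(r,h)$, where $h=z-a\theta\in\mathbb R$. As in [K, KT], an invariant $H$-surface is a *tube* if its profile is closed. Each non-vertical geodesic $c$ is an orbit of a Killing field $\xi$, unique up to scale (see §4). A *tube along $c$* is a tube for this field.

In the screw case, the orbits off the axes are labelled by $r$ and $h$ mod $2\pi\Lambda$. Here $\Lambda=a\mathbb Z$ if $\kappa\le0$, and $\Lambda=a\mathbb Z+\tilde a\mathbb Z$ if $\kappa>0$. In the pole-free cases $\Lambda=0$. When $\Lambda$ is discrete and nonzero, write $\Lambda=\delta\mathbb Z$ with $\delta>0$. "Embedded" always means connected and properly embedded.

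### Known results

Käse [K] classified the screw motion surfaces with supercritical $H>0$ by an energy $J$. They are vertical cylinders, surfaces of unduloid type, surfaces of sphere type, and surfaces in a *nodoid range*. In the nodoid range, the surface is of nodoid type I, a tube, or of nodoid type II according as the period $\Delta$ of $h$ is positive, zero or negative. He proved that tubes exist for admissible pitch when $H^2>(2\tau^2-a\tau\kappa)/(4a\tau-2)$. He obtained uniqueness in $\mathbb S^2\times\mathbb R$ and along horizontal geodesics of Berger spheres.

Käse and Torralbo [KT] showed that this bound is in general not sharp. They proved uniqueness in $\mathrm{Nil}_3$ for large $H$, embeddedness for $\kappa\le0$ near the two ends of the tube family, and foliation results for $\kappa>0$. They posed the following conjecture, and derived an equation that $H_0$ would have to satisfy.

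> **Conjecture [KT].** For each screw motion geodesic $c$ there is $H_0\ge0$ such that an $H$-tube along $c$ exists if and only if $H>H_0$. The tube is unique up to isometry.

Manzano [M] described the tubes along horizontal geodesics and decided when they foliate. Earlier examples are due to Figueroa–Mercuri–Pedrosa, Pedrosa–Ritoré, Montaldo–Onnis and Vržina; see [KT, V]. Liu and Ma [LM] found embedded rotational tubes in Berger hemispheres for $\kappa>8\tau^2$ and large $H$, and asked for the exact parameter range of embedded rotational tubes.

Torralbo [T1] numerically found embedded rotational minimal tori other than the Clifford torus in $\mathbb E(4,\tau)$. He conjectured that they exist exactly up to a value $\tau_0\approx0.57$. Bifurcation from CMC Clifford tori in Berger spheres is studied in [LLP]. For rotational surfaces in the round sphere, monotonicity of the period is due to Otsuki ($H=0$) and Andrews–Li [AL].

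### New results

In the screw case, for supercritical $H>0$, put $\lambda=\sqrt{4H^2+\kappa}$ and
$$P(H)=\int_{-\pi/2}^{\pi/2}w\Big(\frac{2\cos^2\theta}{4H^2+\kappa\cos^2\theta}\Big)d\theta,\qquad w_H=\sqrt{\frac1{\lambda^2}+\Big(a-\frac{2\tau}{\lambda(\lambda+2H)}\Big)^2}.$$

**Theorem A.** *Let $c$ be any non-vertical geodesic of $E$. An $H$-tube along $c$ exists if and only if $H>H_0$, and it is unique up to vertical translation. The threshold is as follows.*

1. *If $\Pi(c)$ is not a circle, then $H_0=\sqrt{-\kappa}/2$.*
2. *If $\Pi(c)$ is a great circle, then $H_0=0$.*
3. *Otherwise, let $r=0$ be the pole nearest to $\Pi(c)$. The equation $P(H)=\pi|a|$ has exactly one supercritical solution $H>0$, and this is $H_0$.*

*In cases 2 and 3, the type of every surface in the nodoid range is determined. For $H>H_0$, the number $(4\tau^2-\kappa)\Delta$ has the sign of $J_{\rm tube}-J$. For $H\le H_0$ it is positive.*

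This proves the conjecture. Place $c$ at $h=0$, and let $T_H$ be the $H$-tube symmetric about $h=0$.

**Theorem B.** *Suppose $\kappa<4\tau^2$.*

1. *If $\kappa\le0$, all tubes $T_H$ are embedded, and they foliate $U\setminus c$. In the flat and hyperbolic cases $U=E$. In the parabolic case $U$ is the preimage of an open horodisc. In the screw case $U$ is the solid cylinder bounded by the sphere type surface with $H=H_0$.*
2. *Let $E$ be a Berger sphere, let $c$ be closed, and put $p=\min(|a|,|\tilde a|)/\delta$. If $p\le2$, all $T_H$ are embedded. If $p\ge3$, there is $H_1>H_0$ such that $T_H$ is embedded if and only if $H>H_1$.*

**Theorem C.** *Let $\kappa\le0$, $a\neq0$ and $4H^2+\kappa>0$. Up to vertical translation, the embedded $H$-surfaces invariant under the screw motions of pitch $a$ are the vertical round cylinder and exactly one surface $\Sigma_k$ for each integer $k$ with*
$$1\le k<|a|/w_H .$$
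*Each $\Sigma_k$ is a topological cylinder, and $r$ has exactly $k$ maxima on its section $z=0$. When it exists, $\Sigma_1$ is a tube, of sphere type, or of unduloid type according as $H>H_0$, $H=H_0$ or $H<H_0$.*

For example, in $\mathrm{Nil}_3$ with $a=\tau/(4H^2)$ the condition reads $k<\tau/(2H)$.

**Theorem D.** *Let $E$ be a Berger sphere and $\alpha=4\tau^2/\kappa\neq1$. The number of congruence classes of embedded minimal tori invariant under a nontrivial one-parameter group of isometries is*
$$2+\mathbf 1_{\{\alpha<1/3\}}+\#\{k\ge2:\ k^2<\alpha\}+\#\{j\ge1:\ (2j+1)^2<3\alpha\}.$$
*A rotational one other than the Clifford torus exists if and only if $\alpha<1/3$, and it is unique. Thus Torralbo's constant is $\tau_0=1/\sqrt3$.*

For $\kappa>4\tau^2$, tubes can fail to be embedded or to foliate [M]. There we give only the embeddedness criterion of Proposition 4.

The main idea is that $\Delta$ is the integral of a monotone function of $r$ over a round disc in $M$.

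## 2. Profile curves and circles

In all four cases $S''=-\kappa S$, and $Q=S^2$ is a polynomial in $u$ with $Q_{uu}=-2\kappa$ and $Q_u=2S'$. So $w^2$ is a quadratic polynomial in $u$ with leading coefficient $4\tau^2-\kappa$. Let $-4\mu$ be its discriminant, and put $f=dw/du$. Then
$$\frac{df}{du}=\frac{\mu}{w^3},\qquad f^2=4\tau^2-\kappa-\frac{\mu}{w^2}.\tag{1}$$
In the screw case $\mu=4a\tau-\kappa a^2-1$. We also regard $f$ as a function on $M$. It is smooth except at a pole where $w=0$, and there it is $O(1/\text{distance})$.

Per unit of the flow parameter of $\xi$, an invariant surface has area element $\sqrt{w^2\dot r^2+S^2\dot h^2}\,dt$, and the volume element is $du\,dh$. Mean curvature is constant on orbits. Hence the profiles of $H$-surfaces are the extremals of
$$\int\Big(\sqrt{w^2\dot r^2+S^2\dot h^2}-2Hu\dot h\Big)dt .$$
Choose the parameter so that the first two equations below hold for some angle $\sigma$. Up to sign, the two Euler–Lagrange equations are then the third equation multiplied by $S\cos\sigma$ and by $w\sin\sigma$. We obtain
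$$\dot r=\cos\sigma,\qquad \dot h=\frac wS\sin\sigma,\qquad \dot\sigma+\frac{S'}S\sin\sigma=2H.\tag{2}$$
In the screw case this is the system of [K]. The energy $J=S\sin\sigma-2Hu$ is constant.

From (2) we get $\ddot u+(4H^2+\kappa)u=\text{const}$. If $u$ is constant, then $h$ is strictly monotone. A closed profile therefore requires $4H^2+\kappa>0$, which we assume from now on.

Define an auxiliary curve $(r(t),\theta(t))$ in $M$ by
$$\dot\theta=\frac{\sin\sigma}{S}=\frac{J+2Hu}{Q}.\tag{3}$$
By (2), it has unit speed and geodesic curvature $2H$, and
$$dh=w\,d\theta .\tag{4}$$
So it lies on the positively oriented boundary of a disc $D$ of radius $R\le\ell/2$, where $\operatorname{sn}R=1/\lambda$ and $\operatorname{cs}R=2H/\lambda$. We place the centre at $(r,\theta)=(b,0)$. Conversely, every such circle gives a profile by (4), unique up to vertical translation.

Let $\phi$ be the angle at the centre of $D$, measured from $\partial_r$. Since $\nabla^2u$ is $Q_u/2$ times the metric of $M$, the function $u$ satisfies one fixed equation $u''+\kappa u=\text{const}$ along all unit speed geodesics. Hence on $\partial D$
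$$u=u_0+\beta\cos\phi,\qquad \beta=S(b)\operatorname{sn}R,\tag{5}$$
with $u_0$ independent of $\phi$.

In the screw case, evaluating $J$ at $\phi=0$ gives $J=(u(R)-u(b))/\operatorname{sn}R$, which decreases strictly in $b$. Käse's types are:

- the cylinder, $b=0$;
- unduloid type, $0<b<R$;
- sphere type, $b=R$;
- the nodoid range, $R<b<\ell-R$.

The values $b\ge\ell-R$ give the first three types about the other pole. For those three types with $H>0$, the angle $\theta$, and hence $h$, is strictly monotone. If $H=0$, then $h$ is strictly monotone or constant. So tubes occur only in the nodoid range. In the pole-free cases we count every $b$ as belonging to the nodoid range.

Define the continuous function
$$F(R,b)=\int_D f\,dA .$$

**Lemma 1.** *In the nodoid range, $\Delta=F(R,b)$. In the screw case, $\Delta=2\pi|a|+F(R,b)$ for $0<b<R$, and for $H>0$*
$$F(R,0)=2\pi(w_H-|a|),\qquad F(R,R)=P(H)-\pi|a| .$$
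*The total increase of $h$ along the sphere type arc is $P(H)$.*

*Proof.* We have $\Delta=\oint_{\partial D}w\,d\theta$ and $d(w\,d\theta)=f\,du\wedge d\theta=f\,dA$. Stokes' theorem gives the first claim. For the others, integrate $f\,du$ along rays from the pole, where $w=|a|$. For $b=0$, use $u(R)=1/(\lambda(\lambda+2H))$, so that $w(u(R))=w_H$. For $b=R$, the circle is $\operatorname{tn}(r/2)=\operatorname{tn}R\cos\theta$ with $|\theta|\le\pi/2$. Equivalently, $u=2\cos^2\theta/(4H^2+\kappa\cos^2\theta)$. ∎

Suppose $D$ has no pole in its interior. By (5) it has the form $\{u_-\le u\le u_+,\ |\theta|\le\theta(u)\}$. Normalize $h=0$ at $\phi=0$. Integrating (4) by parts shows that one period of the profile is $h=\pm\eta(u)$, where
$$\eta(u)=w(u)\theta(u)+\int_u^{u_+}f\,\theta\,du .\tag{6}$$

In the nodoid range, $J+2Hu$ is positive at $u_+$ and negative at $u_-$. So as $\phi$ runs from $0$ to $\pi$, the function $\eta$ rises strictly from $0$ to a maximum $\eta_{\max}$, and then falls strictly to $\Delta/2$. In particular, the profile of a tube is a simple loop.

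## 3. Two monotonicity lemmas

**Lemma 2 (sliding the disc).** *If $\partial D$ contains no pole, then*
$$\frac{\partial F}{\partial b}=\mu\,S(b)\operatorname{sn}^2R\int_0^{2\pi}\frac{\sin^2\phi}{w^3}\,d\phi .$$
*Hence $F(R,\cdot)$ is strictly increasing, constant or strictly decreasing on its whole domain, according as $\mu>0$, $\mu=0$ or $\mu<0$.*

*Proof.* When the centre moves with unit speed, the boundary has normal velocity $\cos\phi$. Thus $\partial_bF=\operatorname{sn}R\int_0^{2\pi}f(u_0+\beta\cos\phi)\cos\phi\,d\phi$. Integrate by parts and use (1). At most two values of $b$ are excluded, and $F$ is continuous at them. ∎

In terms of Käse's energy, this reads
$$\frac{\partial\Delta}{\partial J}=\frac{1-4a\tau+\kappa a^2}{(4H^2+\kappa)^{3/2}}\int_0^{2\pi}\frac{\sin^2\phi}{w^3}\,d\phi .$$

Now suppose $\mu\ne0$, and put $\Phi=\operatorname{sgn}(\mu)f$. This is a strictly increasing function of $r$. Let $A(x,y)$ be the average of $\Phi$ over the disc whose diameter is the segment $x\le r\le y$ of $\theta=0$. Thus $R=(y-x)/2$ and $b=(x+y)/2$. In the screw case we require $0\le x<y\le\ell$.

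**Lemma 3 (inflating the disc).** *If $y$ is not a pole, then $\partial_yA>0$. If $x$ is not a pole, then $\partial_xA>0$. In each statement the other endpoint may be a pole.*

*Proof.* We use the classical device of comparing two densities that cross only once.

When $y$ increases, the boundary has normal velocity $(1+\cos\phi)/2$. Together with (5), this gives
$$\partial_y\int_D\Phi\,dA=\operatorname{sn}R\int_0^\pi\Phi\,(1+\cos\phi)\,d\phi,\qquad \int_D\Phi\,dA=2\beta\int_0^\pi\Phi\,\theta\sin\phi\,d\phi .$$
The first formula also holds if $\Phi$ is singular at the pole $x$, by the coarea formula and the boundedness of $\Phi\,(1+\cos\phi)$.

Since $|D|=2\pi\operatorname{sn}^2R/(1+\operatorname{cs}R)$ and $\partial_y|D|=\pi\operatorname{sn}R$, we get
$$\partial_yA=\frac{\operatorname{sn}R}{|D|}\int_0^\pi\Phi\,g\sin\phi\,d\phi,\qquad g=\cot\frac\phi2-\frac{(1+\operatorname{cs}R)S(b)}{\operatorname{sn}R}\,\theta .\tag{7}$$
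The same computation with $\Phi$ replaced by $1$ gives $\int_0^\pi g\sin\phi\,d\phi=0$.

We claim that $g$ changes sign exactly once in $(0,\pi)$. Clearly $g\to+\infty$ as $\phi\to0$. By (3),
$$g'(\phi)=-\frac1{1-\cos\phi}-(1+\operatorname{cs}R)S(b)\,\frac{J+2Hu}{Q}.$$
By (5), $(1-\cos\phi)Qg'$ is a polynomial of degree at most two in $\cos\phi$. It is not identically zero, because its value at $\phi=0$ is $-S(y)^2$.

Suppose first that $x$ is not a pole. Then $g(\pi)=0$, and $g'$ has at most two zeros in $(0,\pi)$. By Rolle's theorem, $g$ has at most two zeros in $(0,\pi)$. Moreover,
$$g'(\pi)=-\frac12+\frac{(1+\operatorname{cs}R)S(b)}{S(x)}>0,$$
because $S(x)<S(x)+S(y)=2\operatorname{cs}R\,S(b)$. So $g<0$ just before $\pi$.

Suppose next that $x$ is a pole. Then $Q$ and $J+2Hu=S\sin\sigma$ both vanish at $\phi=\pi$, so the polynomial has a root there. Hence $g'$ has at most one zero in $(0,\pi)$, and $g$ again has at most two. Also $\theta\to\pi/2$ as $\phi\to\pi$, so $g<0$ near $\pi$.

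In both cases the number of sign changes is odd and at most two. This proves the claim.

Let $\phi_0$ be the point where $g$ changes sign. Since $\Phi$ decreases strictly in $\phi$,
$$\int_0^\pi\Phi\,g\sin\phi\,d\phi=\int_0^\pi\big(\Phi-\Phi|_{\phi_0}\big)\,g\sin\phi\,d\phi>0 .$$
So $\partial_yA>0$ by (7). Replacing $r,u,\Phi$ by $-r,-u,-\Phi$ in this argument gives $\partial_xA>0$. ∎

## 4. Proof of Theorem A

A geodesic of $E$ makes a constant angle with the fibres and projects to a curve of constant geodesic curvature. So $\Pi(c)$ is a curve $r=\rho$ in one of our coordinate systems, and $\dot\theta$ and $\dot z$ are constant along $c$. Thus $c$ is an orbit of some $\xi=\partial_\theta+a\partial_z$. This field is unique up to scale: a Killing field vanishing along $c$ projects to zero, so it is a constant multiple of $\partial_z$, so it vanishes.

Since $\nabla_\xi\xi=-w\nabla w$, the orbit at $r=\rho$ is a geodesic exactly when $f=0$ there. By (1), $\mu$ then has the sign of $4\tau^2-\kappa$. Hence $\Phi<0$ for $r<\rho$ and $\Phi>0$ for $r>\rho$.

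By Lemmas 1 and 2, $\operatorname{sgn}(\mu)\Delta$ increases strictly with $b$ in the nodoid range. This proves uniqueness. It remains to decide when $\Delta$ has a zero.

**Pole-free cases.** The function $\operatorname{sgn}(\mu)\Delta$ is negative for $b\le\rho-R$ and positive for $b\ge\rho+R$. So a tube exists for every supercritical $H$. We put $R_0=\infty$.

**Screw case.** If $\kappa>0$, choose the pole so that $\rho\le\ell/2$, that is, $u(\rho)\le1/\kappa$. We first show that $\operatorname{sgn}(\mu)\Delta>0$ near the upper end of the nodoid range.

For $\kappa\le0$ this holds as soon as $b\ge\rho+R$. For $\kappa>0$, the integral of $f$ over the hemisphere $|\theta|\le\pi/2$ is $\pi(w(2/\kappa)-w(0))$. Since $w^2$ is a parabola with vertex at $u(\rho)$,
$$w(2/\kappa)^2-w(0)^2=(4\tau^2-\kappa)\,\frac4\kappa\Big(\frac1\kappa-u(\rho)\Big).$$
Hence $A(0,\ell)\ge0$, with equality exactly when $\rho=\ell/2$. Lemma 3 gives $A(\ell-2R,\ell)>A(0,\ell)\ge0$ for $R<\ell/2$, as required.

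So a tube exists if and only if the limit of $\operatorname{sgn}(\mu)\Delta$ at the lower end $b=R$ is negative, that is,
$$A(0,2R)<0 .$$
By Lemma 3, $A(0,2R)$ increases strictly with $R$. It is negative for $2R\le\rho$. There are three possibilities.

- If $\kappa\le0$, it is positive for large $R$. Indeed, $\Phi$ has a positive lower bound outside a compact set, and $|D|\to\infty$.
- If $\kappa>0$ and $\rho<\ell/2$, it tends to $A(0,\ell)>0$ as $R\to\ell/2$.
- If $\kappa>0$ and $\rho=\ell/2$, it tends to $0$, so it is negative for all $R<\ell/2$.

In the first two cases it has a unique zero $R_0<\ell/2$. By Lemma 1, this zero is characterized by $P(H)=\pi|a|$. In the third case put $R_0=\ell/2$, which corresponds to $H=0$.

In all cases a tube exists exactly when $R<R_0$. Since $R$ decreases strictly with $H$, this is the condition $H>H_0$. The statements about the sign of $\Delta$ follow because $J$ decreases in $b$. ∎

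**Remarks.** If $\xi$ has no non-vertical geodesic orbit, then $f$ has constant sign, and $\Delta$ has that sign throughout the nodoid range. So the type is now determined for every pitch.

For rotations of a Berger sphere ($a=0$), we have $w^2=2u-(\kappa-4\tau^2)u^2$. This has a critical point in $(0,2/\kappa)$ exactly when $\kappa>8\tau^2$, and that point is nearer to the opposite pole. So rotational tubes exist exactly when $\kappa>8\tau^2$ and $H>H_0$, where $H_0>0$ is given by Theorem A(3) with pitch $4\tau/\kappa$. This answers the question of [LM] up to the embeddedness condition in Proposition 4(a).

## 5. Embeddedness criteria

**Proposition 4.**

(a) *A surface in the nodoid range with $\Delta\neq0$ is not embedded. A tube is embedded if $\Lambda=0$. If $\Lambda=\delta\mathbb Z$, it is embedded if and only if $\eta_{\max}<\pi\delta$.*

*For the remaining statements, consider the screw case with $\Lambda=\delta\mathbb Z$.*

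(b) *An unduloid type surface is embedded if and only if $\Delta=2\pi\delta/k$ for an integer $k\ge1$. For given $H\geq 0$ and $k$, at most one $b\in(0,R)$ has this property. It exists exactly when $2\pi\delta/k$ lies strictly between the limits of $\Delta$ at $b=0$ and $b=R$. For $H>0$ these limits are $2\pi w_H$ and $\pi|a|+P(H)$.*

(c) *If $a\ne0$ and an embedded invariant surface meets the axis $r=0$, then $|a|=\delta$. For $a\neq0$ and $H>0$, the sphere type surface extends across the axis to an embedded surface if and only if $|a|=\delta$ and $F(R,R)=0$.*

*Proof.* (a) The profile is symmetric about the lines $h=0$ and $h=\Delta/2$. If $\Delta\ne0$, the description after (6) shows that $\eta$ takes the value $\max(0,\Delta/2)$ at an interior point, with nonzero slope. There the profile crosses its mirror image, which is another part of the same profile. If $\Delta=0$, the loop $h=\pm\eta(u)$ is simple modulo $2\pi\delta$ exactly when $2\eta_{\max}<2\pi\delta$.

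(b) The profile is an analytic graph $r=r(h)$ with least period $\Delta$. The function $r(h+2\pi\delta)-r(h)$ has mean zero. So it either vanishes identically, or changes sign and produces a crossing. This gives the first claim.

If $\mu\ne0$, the rest follows from Lemmas 1 and 2. If $\mu=0$, the two limits coincide, and we must show that no surface is embedded. In this case $a\neq0$, and $w$ is affine and nonconstant in $u$ by (1). If $\kappa\le0$, then $w$ must be increasing, so $w>|a|=\delta$ off the pole. If $\kappa>0$, then $\kappa a\tilde a=1$, so $w>\min(|a|,|\tilde a|)\ge\delta$ off the poles. Either way $\Delta>2\pi\delta$ by (4).

(c) Since $E$ is simply connected, an embedded surface is two-sided. Its unit normal is therefore preserved by the flow of $\xi$. The axis is an orbit, so the normal along it is horizontal. The stabilizer of a point of the axis rotates the horizontal plane by a cyclic group of order $|a|/\delta$. Hence $|a|=\delta$.

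When $|a|=\delta$, the orbit space is smooth near the axis, with polar coordinates $(r,-h/a)$. The equation for the profile is a smooth second order equation there, also at the origin. The sphere type arc $h=\pm\eta(u)$ runs from the origin to the origin, and its polar angle changes monotonically by $P(H)/|a|$.

If this change exceeds $2\pi$, the arc crosses itself where $\eta=\pi|a|$. Its two ends join to a regular curve exactly when the change is an odd multiple of $\pi$, and the curve is then smooth by uniqueness for the equation. So the surface is embedded exactly when $P(H)=\pi|a|$, that is, $F(R,R)=0$. ∎

## 6. Proof of Theorem B

Here $\mu>0$, so $\Phi=f$. By Lemma 2, the centre $b(R)$ of the disc of the tube depends smoothly on $R\in(0,R_0)$. Write $x=b-R$ and $y=b+R$.

**The profiles foliate.** Differentiating $A(x,y)=0$ gives
$$(b'-1)\,\partial_xA+(b'+1)\,\partial_yA=0 .$$
By Lemma 3, $|b'|<1$. So $x'<0<y'$, and the discs expand with normal velocity $v=1+b'\cos\phi>0$.

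Differentiating $F=0$ gives $\int_0^\pi fv\,d\phi=0$. Since $f$ decreases strictly in $\phi$, it follows that $\int_0^{\phi_1}fv\,d\phi>0$ for $0<\phi_1<\pi$.

Fix $u_1\in(u_-,u_+)$, attained on the circle at $\phi_1$. The integral in (6) at $u_1$ is half the integral of $f$ over $D\cap\{u>u_1\}$. Therefore
$$\partial_R\eta(u_1)=w(u_1)\,\partial_R\theta(u_1)+\operatorname{sn}R\int_0^{\phi_1}fv\,d\phi>0,$$
where the first term is positive because $v>0$.

Together with $x'<0<y'$, this shows that the profile loops move outwards with positive normal velocity at every point. Since $x<\rho<y$, they shrink to $(\rho,0)$ as $R\to0$. So they foliate $\Omega\setminus\{(\rho,0)\}$, where $\Omega$ is the union of the open regions they bound.

**Screw case.** Here $\mu>0$ implies $a\ne0$. We have $x>0$ and $A(x,y)=0=A(0,2R_0)$. By Lemma 3, $y<2R_0$. Since $y-x=2R$, it follows that $x\to0$ and $y\to2R_0$ as $R\to R_0$.

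Hence $\eta$ increases to the function $\eta_0$ given by (6) for the disc with diameter $[0,2R_0]$. For that disc $\theta(u)$ is nonincreasing, with $\theta(0+)=\pi/2$, and $F=0$. So $\eta_0$ is nonincreasing, with $\eta_0(0+)=\pi|a|/2$. We conclude that
$$\eta_{\max}\text{ increases continuously and strictly from }0\text{ to }\pi|a|/2\text{ as }R\text{ runs through }(0,R_0).$$

For $\kappa\le0$ we have $\delta=|a|$, so $\Omega$ injects into the orbit space. Its boundary there is the sphere type profile with $H=H_0$, which is embedded by Proposition 4(c). This proves part 1 in the screw case.

In a Berger sphere, $c$ is closed exactly when $\Lambda$ is discrete. The choice of pole in §4 gives $|a|\le|\tilde a|$, so $|a|=p\delta$. Part 2 now follows from Proposition 4(a).

**Pole-free cases.** Here $\Lambda=0$, so only $\Omega$ remains to be identified. Since $f$ is increasing and $F=0$, the integral in (6) is nonnegative. Thus $\eta\ge w\theta$.

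In the flat case $f$ is odd about $\rho$, so $b=\rho$ and the discs exhaust $M$.

In the hyperbolic case, suppose that $y$ stays bounded as $R\to\infty$. Then all the discs lie in one horodisc, centred at the end $r=-\infty$ of the geodesic $\theta=0$. This horodisc meets $\{r\ge\rho-1\}$ in a bounded set, while $f$ has a negative upper bound on $\{r\le\rho-1\}$. Since $|D|\to\infty$, this contradicts $F=0$. So $y\to\infty$. Likewise $x\to-\infty$, and the discs exhaust $M$.

In both cases $\theta(u)\to\infty$ for every $u$, so $\Omega=\mathbb R^2$.

In the parabolic case, $(\theta,1/u)$ are upper half-plane coordinates, and the circle is $u_-u_+u^2\theta^2=(u-u_-)(u_+-u)$. With $t_0=u_-/u_+$, the equation $F=0$ becomes
$$\int_{t_0}^1 f(u_+t)\,\frac{\sqrt{(t-t_0)(1-t)}}{t}\,dt=0 .$$
By (1), $f$ is bounded and has a positive limit at infinity. If $u_+\to\infty$, then $t_0\to0$, and dominated convergence gives a contradiction. So $y$ increases to a finite limit $y_\infty$, while $x\to-\infty$. The discs exhaust the horodisc $\{r<y_\infty\}$, and $\Omega=\{r<y_\infty\}$. ∎

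## 7. Proof of Theorem C

Here $\delta=|a|$, and the orbit space is the plane $z=0$. By Lemma 1 and Proposition 4, the surface with parameter $b>0$ is embedded if and only if
$$F(R,b)=2\pi|a|\Big(\frac1k-1\Big)\tag{8}$$
for some integer $k\ge1$, with the side condition $b<R$ when $k\ge2$.

If $f$ has no zero in $u>0$, then $f>0$ there, because $w\to\infty$. So $F>0$, and (8) has no solution. Also $w_H>|a|$, so the theorem holds in this case.

Otherwise $\mu>0$. By Lemmas 1 and 2, $F(R,\cdot)$ increases strictly from $2\pi(w_H-|a|)$, and it is positive for large $b$. So (8) has a solution $b>0$ exactly when $w_H<|a|/k$, and that solution is unique.

The side condition holds automatically. Indeed, for $b\ge R$ and $k\ge2$,
$$F(R,b)\ge P(H)-\pi|a|>-\pi|a|\ge2\pi|a|\Big(\frac1k-1\Big).$$

The resulting curve in the plane $z=0$ is a Jordan curve made of $k$ periods of the profile. For $k=1$, we have $b>R$, $b=R$ or $b<R$ according as $F(R,R)$ is negative, zero or positive. By §4, this means $H>H_0$, $H=H_0$ or $H<H_0$. ∎

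## 8. Proof of Theorem D

Suppose the Killing field is vertical, or $\Lambda$ is dense. Then a closed invariant surface is a union of fibres. If it is minimal and embedded, it is the Clifford torus $C$, the preimage of a great circle.

Otherwise $a=p\delta$ and $\tilde a=q\delta$, with coprime integers $p,q$ and $p+q>0$. Exchanging the poles exchanges $p$ and $q$. Since $H=0$, the auxiliary circle is a great circle and $R=\ell/2$. Reversing its orientation if necessary, we may assume $0\le b\le\ell/2$. The value $b=0$ gives $C$.

**The case $b=\ell/2$.** Now $h$ is constant along the profile, and the surface meets both axes. Proposition 4(c), applied at both poles, forces $|p|,|q|\le1$. The pair $\{p,q\}=\{0,1\}$ gives the rotational minimal sphere. For $p=q=1$, the orbit space is a smooth sphere and the profile is a closed meridian. This gives one embedded torus $C'$, a known spherical helicoid [T2, M].

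**The case $0<b<\ell/2$.** We apply Proposition 4(b). By Lemma 1, the limit of $\Delta$ at $b=\ell/2$ is
$$2\pi|a|+\pi(|\tilde a|-|a|)=\pi\delta\,(|p|+|q|).$$
Using $1/\kappa=(a+\tilde a)^2/(4\alpha)$, the limit at $b=0$ is
$$2\pi w(1/\kappa)=\pi\delta L,\qquad L=\sqrt{\frac{(p+q)^2}{\alpha}+(p-q)^2}.$$
So there is exactly one embedded torus for each integer $k\ge1$ such that $2/k$ lies strictly between $L$ and $|p|+|q|$. We list the possibilities.

- If $pq<0$, then $L>|p|+|q|\ge3$, and there is no such $k$.
- If $\{p,q\}=\{0,1\}$, the group consists of rotations. The condition is $1<2/k<\sqrt{1+1/\alpha}$. It holds exactly when $k=1$ and $\alpha<1/3$.
- If $p=q=1$, the condition is $2/\sqrt\alpha<2/k<2$. It holds exactly when $k\ge2$ and $k^2<\alpha$.
- If $p,q\ge1$ and $p\ne q$, then $p+q\ge3$, so the condition is $L<2/k$. Since $L>|p-q|\ge1$, this forces $k=1$ and $\{p,q\}=\{j,j+1\}$. The condition then reads $(2j+1)^2<3\alpha$.

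**These tori are pairwise non-congruent.** Isometries of $E$ preserve $\pm\partial_z$. So they preserve $|\nu|$, where $\nu=\langle N,\partial_z\rangle$ and $N$ is the unit normal. We have $|\nu|=S|\cos\sigma|/w$. This vanishes identically on $C$. On each of the other tori it vanishes somewhere but not everywhere.

Suppose two linearly independent Killing fields were tangent to one of those other tori. They would be pointwise independent on an open subset of it. Then $\nu$ would be locally constant there, and constant everywhere by analyticity. This is a contradiction.

So each torus other than $C$ determines $\xi$ up to scale. It therefore determines $\{|p|,|q|\}$, from the lengths of $\xi$ on the two axes. It also determines $b$, the largest distance from its projection to the equator. These data distinguish all the tori listed, including $C'$. Counting them gives the theorem. ∎
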